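\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dimB}{\overline{\dim}_{B}}

\begin{document}

\title[The $k$-Abelian Critical Exponents of Sturmian Words]{The $k$-Abelian Critical Exponents of Sturmian Words: Half-Line, Measure and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fici et al.\ (Theoret.\ Comput.\ Sci.\ 635: 16--34, 2016) proved that the finite abelian critical exponents of Sturmian words form the Lagrange spectrum $L$. Peltom\"aki and Whiteland (Acta Arith.\ 194: 135--154, 2020) studied the corresponding set $\LL_k$ for $k$-abelian equivalence, $k\geq 2$. They showed that it is dense in $(\sqrt5/(2k-1),\infty)$ and asked whether it contains a half-line.

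We prove that $\LL_k$ contains every real number greater than $c_F/(2k-1)$, where $c_F=4.5278\ldots$ is Freiman's constant. We then determine $\LL_k$ up to a set of Lebesgue measure zero. Let $d(s)$ be the Hausdorff dimension of $L\cap(0,s)$, and let $c_*$ be the largest solution of $d(s)=2/3$; one has $3<c_*<3.051$. Almost every number above $c_*/(2k-1)$ belongs to $\LL_k$, and almost no number below it does. Finally, for all $0\le t'<t$ the set $\LL_k\cap(t',t)$ has Hausdorff dimension $\min\{1,\frac32 d((2k-1)t)\}$.
\end{abstract}

\maketitle

\section{Introduction}

A Sturmian word $s_\alpha$ of irrational angle $\alpha\in(0,1)$ is the binary coding of an orbit of the rotation by $\alpha$ on $\R/\mathbb{Z}$, with respect to the two arcs with endpoints $0$ and $1-\alpha$. Its factors depend only on $\alpha$, so questions on its repetitions become questions on the rational approximations of $\alpha$.

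An \emph{abelian power} of period $m$ and exponent $e$ is a product of $e$ words of length $m$ that are anagrams of each other; see \cite{FP} for a survey. Fici, Langiu, Lecroq, Lefebvre, Mignosi, Peltom\"aki and Prieur-Gaston \cite{Fici} showed that in $s_\alpha$ the largest exponent for the period $m$ is $e_1(m)=\lfloor 1/\|m\alpha\|\rfloor$, where $\|\cdot\|$ is the distance to the nearest integer. Hence the \emph{abelian critical exponent} $\limsup e_1(m)/m$ is the \emph{Lagrange constant}
\[
\lambda(\alpha)=\limsup_{m\to\infty}\,(m\|m\alpha\|)^{-1}.
\]
The finite values of $\lambda$ form the \emph{Lagrange spectrum} $L$, a closed set with minimum $\sqrt5$ (see \cite{CF}). Hall \cite{Hall} proved that $L$ contains a half-line, and Freiman \cite{Freiman} found that the largest one is $[c_F,\infty)$, with $c_F=4.5278\ldots$ Moreira \cite{Moreira} proved that the function $d(s)=\dim_H(L\cap(0,s))$ is continuous. It is positive exactly for $s>3$, and it reaches $1$ at $3.3343\ldots$ (see \cite{MMV}).

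Two words are \emph{$k$-abelian equivalent} if every nonempty word of length at most $k$ occurs equally often in both \cite{KSZ}. Let $e_k(m)$ be the largest $e$ such that $s_\alpha$ contains a product of $e$ words of length $m$ that are $k$-abelian equivalent. The \emph{$k$-abelian critical exponent} of $s_\alpha$ is
\[
A_k(\alpha)=\limsup_{m\to\infty}\frac{e_k(m)}{m},
\]
and the \emph{$k$-Lagrange spectrum} $\LL_k$ is the set of its finite values. In this notation the theorem of \cite{Fici} gives $\LL_1=L$. Peltom\"aki and Whiteland \cite{PW} proved that $A_k(\alpha)=g(\alpha)\lambda(\alpha)$ for an explicit function $g$ depending on $k$, and that for $k\geq2$ the set $\LL_k$ is a dense subset of $(\sqrt5/(2k-1),\infty)$. They left open whether it contains a half-line. For arbitrary infinite words, every nonnegative number is an abelian critical exponent \cite{PW2}.

The difficulty is that the factors $g(\alpha)$ and $\lambda(\alpha)$ cannot be prescribed independently. The second depends on the tail of the continued fraction of $\alpha$, and a change in this tail also moves the first.

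\subsection{Our results}

Throughout the paper $k\geq2$ is fixed and $N=2k-1$. We first answer the question of \cite{PW} by proving that
\[
(c_F/N,\infty)\subset\LL_k
\]
(Theorem \ref{thm:ray}). This follows from a fixed point theorem: the equation $\lambda(\alpha)=h(\alpha)$ has a solution for every continuous function $h$ whose range shares an interval with $L$.

Next we identify $\LL_k$ up to a null set. Put $c_*=\max\{s: d(s)=2/3\}$. We show that $3<c_*<3.051$ and that
\[
\LL_k\ \text{ and }\ (c_*/N,\infty)\ \text{ differ by a set of Lebesgue measure zero}
\]
(Theorem \ref{thm:measure} and Proposition \ref{prop:numeric}). In particular, our half-line is optimal up to a factor smaller than $1.51$, for every $k$. Below the threshold we measure $\LL_k$ by its Hausdorff dimension. For all $0\le t'<t$,
\[
\dim_H\bigl(\LL_k\cap(t',t)\bigr)=\min\left\{1,\tfrac32\,d(Nt)\right\}
\]
(Theorem \ref{thm:dim}). The ratio $3/2$ appears because a Lagrange constant is a sum of two continued fractions, while $A_k(\alpha)$ involves a third one, namely $\alpha$.

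The last two theorems use Moreira's approximation of the spectrum by Cantor sets \cite{Moreira}. They also use the principle that a sum of nonlinear Cantor sets of total dimension greater than $1$ has positive measure, which we do not claim as new. Algom, Rodriguez Hertz and Wang \cite{ARW} recently proved absolute continuity for convolutions of a nonlinear self-conformal measure with a second fractal measure, and Jin and Sahlsten \cite{JS} obtained related results on projections. We need a uniform lower bound for nonlinear images of three or four sets, and we prove it directly.

Section \ref{sec:prelim} collects notation and quoted results, and Section \ref{sec:sturm} recalls the formula for $A_k$. The half-line is obtained in Section \ref{sec:ray}. Section \ref{sec:cantor} contains the estimate on Cantor sets, which Section \ref{sec:main} applies to the measure and the dimension of $\LL_k$.

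\section{Preliminaries}\label{sec:prelim}

Except in Section \ref{sec:sturm}, the letters of our words are positive integers. We write $\tilde w$ for the reversal of $w$, and we use the same notation for sets of words or sequences. For a set $B$ of words, $B^n$, $B^*$ and $B^+$ are the sets of products of exactly $n$, at least $0$ and at least $1$ elements of $B$. Both the length of a word and the Lebesgue measure of a set are denoted by $|\cdot|$. We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\ll Y\ll X$. The upper box dimension $\dimB$ satisfies $\dim_H(E\times E')\le\dim_HE+\dimB E'$ \cite[Chap.~7]{Falconer}.

For $w=a_1\cdots a_n$, let $[w]=[0;a_1,\ldots,a_n]$ and let $q(w)=q(\tilde w)$ be its denominator. For $x\in[0,1]$ let $\phi_w(x)=[0;a_1,\ldots,a_{n-1},a_n+x]$, and let $I_w=\phi_w([0,1])$. For the empty word, $[w]=0$, $q(w)=1$ and $\phi_w(x)=x$. The classical identities
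\begin{equation}\label{eq:id}
\phi_w(x)=[w]+\frac{(-1)^{|w|}}{q(w)^2}\cdot\frac{x}{1+[\tilde w]x},\qquad q(uv)=q(u)q(v)\bigl(1+[\tilde u][v]\bigr)
\end{equation}
and the recurrence for the denominators give
\begin{equation}\label{eq:dist}
\tfrac14q(w)^{-2}\le|\phi_w'|\le q(w)^{-2}\le2^{1-|w|},\qquad|\phi_w''|\le2q(w)^{-2}.
\end{equation}

For a sequence $\sigma=(\sigma_j)_{j\in\mathbb{Z}}$ of positive integers, put
\[
f_j(\sigma)=\sigma_j+[0;\sigma_{j+1},\sigma_{j+2},\ldots]+[0;\sigma_{j-1},\sigma_{j-2},\ldots],\qquad M(\sigma)=\sup_jf_j(\sigma).
\]
One always has $M(\sigma)\ge\sqrt5$. By \eqref{eq:dist},
\begin{equation}\label{eq:window}
|f_j(\sigma)-f_j(\tau)|\le2^{2-R}\quad\text{if $\sigma$ and $\tau$ agree on $[j-R,j+R]$.}
\end{equation}
A \emph{subshift} is a nonempty compact set of such sequences that is invariant under the shift $S$ and its inverse. The constant $\lambda(\alpha)$ is finite exactly when $\alpha$ has bounded partial quotients. In that case let $\Omega(\alpha)$ be the subshift of the sequences all of whose factors occur infinitely often in the expansion of $\alpha$. For each $n$, the factors of length $n$ of $\Omega(\alpha)$ are those of any sufficiently late tail of the expansion. Perron's formula \cite{CF} for $\alpha=[0;a_1,a_2,\ldots]$ reads
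\begin{equation}\label{eq:perron}
\lambda(\alpha)=\limsup_{j\to\infty}\bigl([a_j;a_{j+1},\ldots]+[0;a_{j-1},\ldots,a_1]\bigr)=\max_{\Omega(\alpha)}f_0.
\end{equation}

For a subshift $Y$, let $K(Y)=\{[0;\sigma_1,\sigma_2,\ldots]:\sigma\in Y\}$. For a finite set $B$ of nonempty words, let $K(B)$ be the set of numbers in $(0,1)$ whose expansion is an infinite product of elements of $B$, and let $\Sigma(B)$ be the subshift formed by all shifts of the bi-infinite products. Finally, let $\Sigma_s=\{\sigma:M(\sigma)\le s\}$, which is closed under reversal, and let $D(s)=\dimB K(\Sigma_s)$.

\begin{theorem}[{Moreira \cite[Theorem 1 and its proof, Lemma 2]{Moreira}}]\label{thm:moreira}
The function $D$ is continuous and nondecreasing, takes values in $[0,1)$, vanishes exactly for $s\le3$, and satisfies $d=\min\{1,2D\}$. If $0<\delta<D(s)$, then there is a finite set $B$ of nonempty words with $\dim_HK(B)>\delta$ and $\max_{\Sigma(B)}f_0<s$.
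\end{theorem}

Thus $c_*$ is well defined, $c_*>3$, and $D(s)>1/3$ if and only if $s>c_*$. We also need a standard consequence of thermodynamic formalism (see \cite{MU}).

\begin{proposition}\label{prop:drop}
If $Y$ is an irreducible subshift of finite type and $Y'\subsetneq Y$ is a subshift, then $\dimB K(Y')<\dim_HK(Y)$.
\end{proposition}

\begin{proof}
By Bowen's formula, the potential $2\delta\log[0;\sigma_1,\sigma_2,\ldots]$ has pressure $0$ on $Y$ for $\delta=\dim_HK(Y)$. Its equilibrium state is unique and has full support. So the pressure on $Y'$ is negative, and it stays negative for some $\delta'<\delta$. Hence $\sum q(w)^{-2\delta'}$, taken over the factors $w$ of $Y'$, converges. There are then $O(\rho^{-\delta'})$ such factors with $q(w)^{-2}\asymp\rho$, which gives $\dimB K(Y')\le\delta'$.
\end{proof}

\section{Sturmian Words and $k$-Abelian Powers}\label{sec:sturm}

For $\alpha\in[0,1]$, let $g(\alpha)$ be the length of the longest of the arcs into which the $N$ points $0,\alpha,\ldots,(N-1)\alpha$ cut $\R/\mathbb{Z}$.

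\begin{theorem}[Peltom\"aki and Whiteland \cite{PW}]\label{thm:pw}
For every irrational $\alpha\in(0,1)$ we have $A_k(\alpha)=g(\alpha)\lambda(\alpha)$.
\end{theorem}

Let us recall where $g$ comes from. It is shown in \cite{PW} that, for $m\ge k-1$, the $k$-abelian classes of factors of length $m$ correspond to the arcs cut by the points $-j\alpha$ and $(j-m)\alpha$, $0\le j<k$. Moving these points by at most $\|m\alpha\|$ yields the points $j\alpha$, $|j|<k$, so the longest arc has length $g(\alpha)+O(\|m\alpha\|)$. Consecutive factors of length $m$ are coded by points at distance $\|m\alpha\|$, and therefore $e_k(m)=g(\alpha)/\|m\alpha\|+O(1)$.

\begin{lemma}\label{lem:g}
The function $g$ is continuous and has range $[1/N,1]$. There is a finite partition of $[0,1]$ into intervals with rational endpoints, on each of which $g(\alpha)=j\alpha+i$ for some integers $i$ and $j\neq0$.
\end{lemma}

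\begin{proof}
Continuity and the bounds $1/N\le g\le1$ are clear, and $g(0)=1$, $g(1/N)=1/N$. Between two consecutive fractions with denominators less than $N$, the $N$ points are distinct and keep their cyclic order. There each arc has length $j\alpha+i$ with $j\ne0$, and $g$ is the maximum of these $N$ functions.
\end{proof}

\section{A Half-Line in the $k$-Lagrange Spectrum}\label{sec:ray}

We shall build $\alpha$ in stages, correcting at each stage the value of $\lambda(\alpha)$ that we aim at. For this we need an interval of values that can all be approximated by excursions from one periodic sequence.

\begin{definition}
For a nonempty word $b$ and a word $P$, let $M_b(P)$ be the value of $M$ on the sequence $\cdots bbb\,P\,bbb\cdots$. We let $L(b)$ denote the closure of the set of all the numbers $M_b(P)$.
\end{definition}

The next two lemmas show that the sets $L(b)$ cover $L$ up to a meagre set.

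\begin{lemma}\label{lem:zero}
The finite values $\lambda(\alpha)$ for which $\Omega(\alpha)$ has zero topological entropy form a meagre subset of $\R$.
\end{lemma}

\begin{proof}
For some $n$, the set $B$ of factors of length $n$ of $\Omega(\alpha)$ has at most $2^{n/3}$ elements. By \eqref{eq:perron}, $\lambda(\alpha)\in\mathbb{Z}+K(B)+K(\tilde B)$. For every $j$, the compact set $K(B)+K(\tilde B)$ is covered by at most $2^{2nj/3}$ intervals of length $2^{2-nj}$. It is therefore null and nowhere dense. There are countably many choices of $B$.
\end{proof}

The following proof traps a continuation between a smaller and a larger one. This device comes from Moreira's proof of \cite[Lemma 2]{Moreira}. Other connection arguments for the interior of $L$ appear in \cite{MV}.

\begin{lemma}\label{lem:positive}
If $\lambda(\alpha)$ is finite and $\Omega(\alpha)$ has positive topological entropy, then $\lambda(\alpha)\in L(b)$ for some $b$.
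\end{lemma}

\begin{proof}
Write $\Omega=\Omega(\alpha)$ and $\lambda=\lambda(\alpha)$. We identify $\sigma\in\Omega$ with the pair $(x,y)$, where $x=[0;\sigma_1,\sigma_2,\ldots]$ and $y=[0;\sigma_0,\sigma_{-1},\ldots]$. By the variational principle, $\Omega$ carries an ergodic invariant probability measure of entropy $\eta>0$.

Consider the Borel set of those $(x,y)\in\Omega$ for which $x$ is the least or the greatest element of $\{x':(x',y)\in\Omega\}$. Since $x'\mapsto1/(\sigma_1+x')$ is strictly monotone, $S$ maps this set into itself, so its measure is $0$ or $1$. In the second case the past would almost surely leave at most two choices for the future. The conditional entropy of $\sigma_1\cdots\sigma_n$ given the past, which is $n\eta$, would then be at most $\log2$ for all $n$. So the measure is $0$, and the same holds with $x$ and $y$ exchanged.

Call $(x,y)\in\Omega$ \emph{$\epsilon$-free} if $\Omega$ contains points $(x^\pm,y)$ and $(x,y^\pm)$ with
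\[
x^-+\epsilon\le x\le x^+-\epsilon,\qquad y^-+\epsilon\le y\le y^+-\epsilon.
\]
By the above, we can fix $\epsilon>0$ such that the $\epsilon$-free points have positive measure. Fix also $n$ with $2^{1-n}\le\epsilon/8$.

Let $\sigma$ be $\epsilon$-free and $j\le0$. The value $f_j(\sigma)$ depends on $x$ only through the summand $\phi_w(x)$, where $w=\sigma_{j+1}\cdots\sigma_0$. Replacing $x$ by one of $x^\pm$ increases this summand by at least $\epsilon/(4q(w)^2)$, and $f_j\le\lambda$ on $\Omega$. Hence $\lambda-f_j(\sigma)\ge\epsilon/(4q(w)^2)$. On the other hand, altering letters to the right of position $n$ changes the summand by at most $\epsilon/(8q(w)^2)$. With the symmetric argument, we obtain two properties of $\epsilon$-free points:
\begin{itemize}
\item[(a)] for $j\le0$, altering letters to the right of position $n$ changes $f_j$ by at most $\frac12(\lambda-f_j(\sigma))$;
\item[(b)] for $j\ge1$, altering letters to the left of position $-n$ changes $f_j$ by at most $\frac12(\lambda-f_j(\sigma))$.
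\end{itemize}

By Poincar\'e recurrence there are $\sigma$ and $p>n$ such that $\sigma$ and $S^p\sigma$ are $\epsilon$-free and agree on $[-n,n]$. Put
\[
b=\sigma_1\cdots\sigma_p,\qquad\sigma^+=\cdots\sigma_{-1}\sigma_0\,bbb\cdots,\qquad\sigma^-=\cdots bbb\,\sigma_1\sigma_2\cdots.
\]
We claim that $M(\sigma^\pm)\le\lambda$. The positions $j\le0$ of $\sigma^+$ are covered by (a), and the positions $j\ge1$ of $\sigma^-$ by (b). Every other position lies in one of the displayed copies of $b$, and each of these copies extends to an occurrence of $\sigma_{-n}\cdots\sigma_0\,b\,\sigma_{p+1}\cdots\sigma_{p+n}$. Now any sequence that agrees with $\sigma$ on $[-n,p+n]$ has $f_j\le\lambda$ for $1\le j\le p$. This follows from (b) for $\sigma$ and (a) for $S^p\sigma$, since the two alterations affect different summands of $f_j$. The claim is proved.

Given $R$, take a tail of the expansion of $\alpha$ whose factors of length $2R+1$ are all factors of $\Omega$. This tail has a factor $P$ that begins with $\sigma_1\cdots\sigma_{2R}$, ends with $\sigma_{1-2R}\cdots\sigma_0$, and contains $\tau_{-R}\cdots\tau_R$ for some $\tau\in\Omega$ with $f_0(\tau)=\lambda$. Every factor of length $2R+1$ of $\cdots bbPbb\cdots$ is a factor of $\sigma^-$, of $\sigma^+$ or of $\Omega$. By \eqref{eq:window} we get $|M_b(P)-\lambda|\le2^{2-R}$. Since $R$ is arbitrary, $\lambda\in L(b)$.
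\end{proof}

\begin{theorem}\label{thm:fixed}
Let $h\colon[0,1]\to\R$ be continuous, and suppose that $h([0,1])\cap L$ has nonempty interior. Then $\lambda(\alpha)=h(\alpha)$ for some irrational $\alpha\in(0,1)$.
\end{theorem}

\begin{proof}
There are countably many sets $L(b)$, and they are closed. By Lemmas \ref{lem:zero} and \ref{lem:positive} and Baire's theorem, one of them contains a nonempty open interval $J\subset h([0,1])$. Choose a word $w_0$ with $h(I_{w_0})\subset J$.

Suppose that $w_{n-1}$ has been defined and begins with $w_0$. Then $h([w_{n-1}])\in L(b)$, so there is a word $P_n$ with $|M_b(P_n)-h([w_{n-1}])|<1/n$. After adding copies of $b$ to both ends of $P_n$, we may assume that $f_j(\cdots bbP_nbb\cdots)>M_b(P_n)-1/n$ at some position $j$ of $P_n$. Put
\[
w_n=w_{n-1}\,b^nP_nb^n,\qquad\alpha=\lim_{n\to\infty}[w_n].
\]
In the expansion of $\alpha$, the segment $b^nP_nb^n$ is preceded and followed by $b^{n-1}$. By \eqref{eq:window}, the largest term of the upper limit in \eqref{eq:perron} over the positions of this segment is $h([w_{n-1}])+o(1)$. This tends to $h(\alpha)$.
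\end{proof}

\begin{theorem}\label{thm:ray}
If $t>0$ and the interval $(t,Nt)$ meets the interior of $L$, then $t\in\LL_k$. In particular, $(c_F/N,\infty)\subset\LL_k$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:g}, the function $h=t/g$ is continuous and has range $[t,Nt]$. Theorem \ref{thm:fixed} gives an irrational $\alpha$ with $g(\alpha)\lambda(\alpha)=t$, and Theorem \ref{thm:pw} applies.
\end{proof}

\section{Images of Products of Cantor Sets}\label{sec:cantor}

Where $L$ has no interior, we have to work with Cantor sets contained in it. It is convenient to use Cantor sets of the following kind.

\begin{definition}
Let $0<\delta<1$. A \emph{block set of exponent $\delta$} is a finite set $B$ of nonempty words of equal length, called \emph{blocks}, such that $\#B\ge(2Q)^{2\delta}$, where $Q=\max_{b\in B}q(b)$.
\end{definition}

Such a set has at least two elements. It is also a block set of every smaller exponent, and $\tilde B$ has the same exponents as $B$.

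\begin{lemma}\label{lem:blocks}
Let $0<\delta<\delta_1<1$.
\begin{itemize}
\item[(i)] Let $B_1$ be a finite set of nonempty words with $\sum_{w\in B_1^n}q(w)^{-2\delta_1}\ge1$ for all large $n$; this holds if $\dim_HK(B_1)>\delta_1$. Then some $B_1^n$ contains a block set of exponent $\delta$.
\item[(ii)] There is a block set $B$ of exponent $\delta$ with $\dimB K(B)<\delta_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The intervals $I_w$, $w\in B_1^n$, cover $K(B_1)$, which justifies the sufficient condition. Sort $B_1^n$ into $O(n^2)$ classes according to $|w|$ and $\lfloor\log_2q(w)\rfloor$. Some class $B$ has $\#B\gg n^{-2}Q^{2\delta_1}$. Since $Q^2\ge2^{n-1}$, this exceeds $(2Q)^{2\delta}$ for large $n$.

(ii) There are $\gg Q^2$ words with $Q/2<q(w)\le Q$, and their lengths are $O(\log Q)$. For large $Q$ we can form $B$ from $\lceil(2Q)^{2\delta}\rceil$ of them having equal length. Then $K(B)$ is covered by $(\#B)^n$ intervals of length $(Q/2)^{-2n}$ for each $n$. So $\dimB K(B)\le\log\#B/(2\log(Q/2))$, which tends to $\delta$ as $Q\to\infty$.
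\end{proof}

Fix a block set $B$ of exponent $\delta$; implied constants may depend on it. Let $\mu$ be the probability measure on $K(B)$ obtained by choosing the blocks independently and uniformly. For $w\in B^n$ put $p_w=(\#B)^{-n}$, and let $\mu_w$ be the image of $\mu$ under $\phi_w$. By \eqref{eq:id}, $q(w)\le(2Q)^n$, so $p_w\le q(w)^{-2\delta}$.

For $0<\rho\le1$, let $W(\rho)$ be the set of words $w\in B^*$ that satisfy $q(w)^{-2}\le\rho$ and have no proper prefix in $B^*$ with this property. Every infinite product of blocks has exactly one prefix in $W(\rho)$, and $q(w)^{-2}\asymp\rho$ on $W(\rho)$. The intervals $I_w$, $w\in W(\rho)$, have disjoint interiors, so an interval of length $\rho$ meets $O(1)$ of them. Hence
\begin{equation}\label{eq:frostman}
\mu=\sum_{w\in W(\rho)}p_w\mu_w,\qquad\mu(J)\ll|J|^\delta\quad\text{for every interval $J$.}
\end{equation}
In particular, $\dim_HK(B)\ge\delta$.

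We first show that the sizes of the intervals $I_w$ are well spread. The proof is a weak and elementary form of Dolgopyat's cancellation argument \cite{Dolgopyat}.

\begin{lemma}\label{lem:spread}
Let $\kappa>0$, and let $V$ be uniformly distributed on $B^n$, $n\ge1$. For all words $u,v$ and all intervals $J$,
\[
\Pr\bigl(\log q(uVv)\in J\bigr)\ll|J|+n^{-\kappa},
\]
with a constant depending only on $B$ and $\kappa$.
\end{lemma}

\begin{proof}
We first find $c>0$, depending only on $B$, such that
\begin{equation}\label{eq:gain}
\bigl|\E\,e^{i\xi\log q(uYv)}\bigr|\le1-c
\end{equation}
for all words $u,v$, whenever $Y$ is uniform on $B^l$ and $1\le|\xi|\le2^{l-3}$.

By \eqref{eq:dist}, the words of $W(1/|\xi|)$ have at most $l-2$ blocks. So $Y$ factors uniquely as $b\,w\,b'w'$ with $b,b'\in B$, $w\in W(1/|\xi|)$ and $w'\in B^*$. Fix distinct blocks $b_1,b_2$. The words $Y$ with $b,b'\in\{b_1,b_2\}$ form a proportion $4/(\#B)^2$ of $B^l$, and they split into quadruples with common $w$ and $w'$. For one such quadruple and $j,j'\in\{1,2\}$ put
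\[
X_{jj'}=\log q(ub_jwb_{j'}w'v),\qquad\theta_j=\phi_{\tilde b_j}([\tilde u]),\qquad y_{j'}=\phi_w\bigl(\phi_{b_{j'}}([w'v])\bigr).
\]
By \eqref{eq:id}, $X_{jj'}=\log q(ub_j)+\log q(wb_{j'}w'v)+\log(1+\theta_jy_{j'})$. Therefore
\[
\Delta:=X_{11}-X_{12}-X_{21}+X_{22}=\int_{\theta_1}^{\theta_2}\!\!\int_{y_1}^{y_2}\frac{dy\,d\theta}{(1+\theta y)^2}.
\]
The maps $\phi$ of two distinct words of equal length differ at every point of $[0,1]$. By compactness, $|\theta_1-\theta_2|\gg1$ and $q(w)^{-2}\ll|y_1-y_2|\le q(w)^{-2}$. It follows that $1\ll|\xi\Delta|\le1$. So the four unit numbers $e^{i\xi X_{jj'}}$ form a set of diameter $\gg1$, and the modulus of their sum is bounded away from $4$. This proves \eqref{eq:gain}.

We may assume that $n$ is large. Put $l=\lfloor\sqrt n\rfloor$ and $r=\lfloor l/2\rfloor$. Write $uVv=Z_0Y_1Z_1\cdots Y_rZ_r$, where $Z_0=u$ and each of $Y_1,\ldots,Y_r,Z_1,\ldots,Z_{r-1}$ consists of $l$ blocks. For any words $w_1,Z,w_2$, \eqref{eq:id} and \eqref{eq:dist} give
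\[
\left|\log\frac{q(w_1Zw_2)\,q(Z)}{q(w_1Z)\,q(Zw_2)}\right|\le\bigl|[\tilde Z\tilde w_1]-[\tilde Z]\bigr|\le2^{1-|Z|}.
\]
Applying this at $Z_1,\ldots,Z_{r-1}$, we obtain
\[
X:=\log q(uVv)=\sum_{j=1}^r\log q(Z_{j-1}Y_jZ_j)-\sum_{j=1}^{r-1}\log q(Z_j)+O(r2^{-l}).
\]
Given the $Z_j$, the terms of the first sum are independent. By \eqref{eq:gain}, for $1\le|\xi|\le n^\kappa$,
\[
|\E\,e^{i\xi X}|\le(1-c)^r+O(n^\kappa r2^{-l})\ll n^{-\kappa}.
\]
Esseen's inequality \cite{Esseen} states that $\Pr(X\in J)\ll T^{-1}\int_{-T}^T|\E\,e^{i\xi X}|\,d\xi$ when $|J|=1/T$. With $T=n^\kappa$ this is $O(n^{-\kappa})$. A general $J$ is covered by at most $n^\kappa|J|+1$ such intervals.
\end{proof}

Next we average the Fourier transforms $\hat\mu_w(\xi)=\int e^{i\xi x}\,d\mu_w(x)$ over the pieces of $\mu$ of a given size. Averages of this kind go back to the work of Kaufman \cite{Kaufman} and Li \cite{Li} on Fourier decay.

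\begin{lemma}\label{lem:fourier}
Fix $\kappa>0$. Let $R$ be large, $H=(\log R)^\kappa$ and $\rho=H/R$. Uniformly for $u\in W(R^{-2/3})$ and $0<|\xi|\le HR$,
\[
\sum_{w:\;uw\in W(\rho)}p_w\,|\hat\mu_{uw}(\xi)|^2\ll(\rho|\xi|)^{-\delta}\log R.
\]
\end{lemma}

\begin{proof}
The weights $p_w$ add up to $1$, so we may assume that $T=\rho|\xi|$ lies in $[1,H^2]$. For $0\le\theta\le1$ put
\[
G(\theta,\eta)=\left|\int e^{i\eta x/(1+\theta x)}\,d\mu(x)\right|^2.
\]
Then $|\partial_\eta G|\le2$ and $|\partial_\theta G|\le2|\eta|$. The image $\mu^\theta$ of $\mu$ under $x\mapsto x/(1+\theta x)$ satisfies the bound in \eqref{eq:frostman} uniformly in $\theta$. Inserting a Gaussian weight, we get
\begin{equation}\label{eq:energy}
\int_0^{2T}G(\theta,\eta)\,d\eta\ll T\iint e^{-T^2(x-x')^2}\,d\mu^\theta(x)\,d\mu^\theta(x')\ll T^{1-\delta}.
\end{equation}

By \eqref{eq:id}, $|\hat\mu_{uw}(\xi)|^2=G([\tilde w\tilde u],\eta_w)$, where $\eta_w=|\xi|q(uw)^{-2}$. For the words in the sum we have $\eta_w\in[cT,T]$ with a fixed $c>0$. We also have $q(w)^2\asymp R^{1/3}/H$, so their number $n$ of blocks satisfies $n\asymp\log R$. It suffices to bound the contribution of each $n$ by $O(T^{-\delta})$.

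Let $w$ be uniform on $B^n$, and condition on the word $v$ formed by its last $\lfloor n/2\rfloor$ blocks. Then $|[\tilde w\tilde u]-[\tilde v]|\le2^{1-|v|}\ll T^{-2}$. Cover $[cT,T]$ by $O(T^2)$ consecutive intervals $J\subset[cT,2T]$ of length $1/T$. When $\eta_w\in J$, the bounds on the derivatives of $G$ give
\[
G([\tilde w\tilde u],\eta_w)\le T\int_JG([\tilde v],\eta)\,d\eta+O(1/T).
\]
The event $\eta_w\in J$ confines $\log q(uw)$ to an interval of length $O(T^{-2})$. By Lemma \ref{lem:spread}, used with $4\kappa$, its conditional probability is $O(T^{-2}+n^{-4\kappa})=O(T^{-2})$. Summing over $J$ and using \eqref{eq:energy}, we get $O(T^{-\delta}+T^{-1})=O(T^{-\delta})$.
\end{proof}

\begin{proposition}\label{prop:image}
Let $B_1,\ldots,B_r$ be block sets of exponents $\delta_1,\ldots,\delta_r$ with $\delta_1+\cdots+\delta_r>1$, and let $\Lambda\ge1$. There is $c>0$ such that
\[
\bigl|F\bigl(K(B_1)\times\cdots\times K(B_r)\bigr)\bigr|\ge c
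\]
for every $C^2$ function $F\colon[0,1]^r\to\R$ with $\Lambda^{-1}\le|\partial_jF|\le\Lambda$ and $|\partial_j\partial_{j'}F|\le\Lambda$ for all $j,j'$.
\end{proposition}

\begin{proof}
All constants below are independent of $F$. After decreasing the exponents, we may assume that $\gamma=\sum\delta_j$ lies in $(1,2)$. Let $\mu^j$ and $W_j(\cdot)$ be the objects attached to $B_j$, and let $\nu$ be the image of $\mu^1\times\cdots\times\mu^r$ under $F$. Fix a smooth probability density $\chi$ supported in $[-1,1]$. Put $\chi_R(x)=R\chi(Rx)$ and $\psi_R=\chi_{2R}-\chi_R$. We claim that, for large $R$,
\begin{equation}\label{eq:L1}
\|\nu*\psi_R\|_1\ll(\log R)^{-2}.
\end{equation}

By \eqref{eq:frostman} and convexity, it suffices to prove this for the image of $\prod_j\mu^j_{u_j}$, uniformly in $u_j\in W_j(R^{-2/3})$. On $\prod_jI_{u_j}$, the function $F$ is within $O(R^{-4/3})$ of an affine function $F_0$ with slopes $c_j$ satisfying $\Lambda^{-1}\le|c_j|\le\Lambda$. Since $\|\psi_R'\|_1\ll R$, replacing $F$ by $F_0$ changes the norm by $O(R^{-1/3})$.

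Let $\kappa=(r+4)/(\gamma-1)$, and let $H$ and $\rho$ be as in Lemma \ref{lem:fourier}. The image under $F_0$ is the average of the measures $\nu_{\mathbf w}=(F_0)_*\prod_j\mu^j_{u_jw_j}$, where $u_jw_j\in W_j(\rho)$, with weights $p_{\mathbf w}=\prod_jp_{w_j}$. Each $\nu_{\mathbf w}*\psi_R$ is supported in an interval of length $O(\rho)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{align*}
\Bigl(\sum_{\mathbf w}p_{\mathbf w}\|\nu_{\mathbf w}*\psi_R\|_1\Bigr)^2&\ll\rho\sum_{\mathbf w}p_{\mathbf w}\|\nu_{\mathbf w}*\psi_R\|_2^2\\
&\ll\rho\int|\hat\psi_R(\xi)|^2\prod_{j=1}^r\Bigl(\sum_{w_j}p_{w_j}|\hat\mu^j_{u_jw_j}(c_j\xi)|^2\Bigr)\,d\xi.
\end{align*}
We have $|\hat\psi_R(\xi)|\ll\min\{|\xi|/R,(R/|\xi|)^2\}$. The range $|\xi|>HR/\Lambda$ thus contributes $O(\rho RH^{-3})=O(H^{-2})$. By Lemma \ref{lem:fourier}, the remaining range contributes
\[
\ll\rho(\log R)^r\int|\hat\psi_R(\xi)|^2(\rho|\xi|)^{-\gamma}\,d\xi\ll(\log R)^rH^{1-\gamma}=(\log R)^{-4}.
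\]
This proves \eqref{eq:L1}.

The bound \eqref{eq:L1} is summable over the powers of $2$. So $\nu$ has a density, and this density is within $1/2$ of $\nu*\chi_{R_0}$ in $L^1$, for some $R_0$ independent of $F$. The compact set $E=F(\prod_jK(B_j))$ has $\nu(E)=1$. Hence $\frac12\le\int_E\nu*\chi_{R_0}\le R_0\|\chi\|_\infty|E|$.
\end{proof}

\section{Measure and Dimension of the $k$-Lagrange Spectrum}\label{sec:main}

We begin with the upper bounds.

\begin{proposition}\label{prop:upper}
For every $s>0$, the set $\LL_k\cap(0,s/N)$ has Hausdorff dimension at most $3D(s)$. It is null if $D(s)\le1/3$.
\end{proposition}

\begin{proof}
For a subshift $Y$, let $E(Y)$ be the set of the numbers $g(\phi_w(z))(a+x+y)$, where $w$ is a word, $a$ is a positive integer, $x,z\in K(Y)$ and $y\in K(\tilde Y)$. It is a countable union of Lipschitz images of $K(Y)^2\times K(\tilde Y)$, so
\begin{equation}\label{eq:EY}
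\dim_HE(Y)\le2\,\dimB K(Y)+\dimB K(\tilde Y).
\end{equation}

Suppose that $A_k(\alpha)<s/N$. Then $\lambda(\alpha)<s$, because $g\ge1/N$. Let $Y_n$ be the subshift of finite type whose allowed words of length $n$ are the factors of $\Omega(\alpha)$ of that length. It is irreducible, since a tail of the expansion of $\alpha$ contains each allowed word infinitely often and no other word of length $n$. This tail defines a point of $K(Y_n)$, so \eqref{eq:perron} gives $A_k(\alpha)\in E(Y_n)$ for every $n$. By \eqref{eq:window} we can fix $n$ with $Y_n\subset\Sigma_s$. There are countably many subshifts of finite type, so \eqref{eq:EY} gives the first assertion.

Now let $D(s)\le1/3$. If $\Omega(\alpha)\neq Y_n$, then $Y_{n'}\subsetneq Y_n$ for some $n'>n$. Proposition \ref{prop:drop}, applied to $Y_n$ and to $\tilde Y_n$, and \eqref{eq:EY} give $\dim_HE(Y_{n'})<1$. If instead $\Omega(\alpha)=Y_n$, then $A_k(\alpha)$ belongs to $(\max_{Y_n}f_0)\cdot\bigcup_wg(\phi_w(K(Y_n)))$, which has dimension at most $1/3$. In both cases $A_k(\alpha)$ lies in one of countably many null sets.
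\end{proof}

For the lower bounds we need a two-parameter family of Lagrange constants. The next lemma adapts the construction in \cite[proof of Lemma 3]{Moreira} to block sets.

\begin{lemma}\label{lem:peak}
Let $0<\delta<D(s)$. There are a block set $B$ of exponent $\delta$ and a word $P=\tilde P_-aP_+$, with a marked letter $a$, such that the following holds. For every sequence $\sigma=\cdots b_{-2}b_{-1}Pb_1b_2\cdots$ with all $b_j\in B$, the supremum $M(\sigma)$ is attained at the marked letter, and $\max_{\Sigma(B)}f_0<M(\sigma)<s$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:moreira} and Lemma \ref{lem:blocks}(i), there is a block set $B_0$ of some exponent $\delta_0>\delta$ with $M_0:=\max_{\Sigma(B_0)}f_0<s$. Once the block covering position $0$ and its offset are fixed, the two continued fractions in $f_0$ vary independently. So the value $M_0$ is attained at only finitely many sequences $\tau\in\Sigma(B_0)$.

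Let $B$ be obtained from $B_0^n$ by deleting the $O(n)$ words that have an occurrence covering position $0$ in one of these $\tau$. We have $2Q\le(2Q_0)^n$, where $Q$ and $Q_0$ are the largest denominators in $B$ and $B_0$. Hence $B$ is a block set of exponent $\delta$ when $n$ is large. The compact set $\Sigma(B)$ contains none of the $\tau$, so $\max_{\Sigma(B)}f_0=M_0-3\epsilon$ with $\epsilon>0$.

Let $P_0\in B_0^*$ be a central factor of some $\tau$, so long that $M>M_0-\epsilon$ on every sequence containing it. Consider the compact space of the sequences $\cdots b_{-1}P_0b_1\cdots$ with $b_j\in B$ and with $P_0$ at a fixed place. On this space $M\le M_0$, and \eqref{eq:window} gives $j_0$ such that $f_j<M_0-2\epsilon$ for $|j|>j_0$. So the space is the union of the closed sets $\{M=f_j\}$, $|j|\le j_0$. One of them has nonempty interior, and thus contains all sequences with certain prescribed blocks $b_{-l},\ldots,b_{-1},b_1,\ldots,b_l$. Take $P=b_{-l}\cdots b_{-1}P_0b_1\cdots b_l$, with $l$ so large that $P$ covers the position $j$, and mark this position.
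\end{proof}

Fix $B$ and $P$ as in the lemma, and put
\[
\ell(x,y)=a+\phi_{P_+}(x)+\phi_{P_-}(y)\qquad(0\le x,y\le1).
\]
On $K(B)\times K(\tilde B)$ this function gives the values $M(\sigma)$ of the lemma, so there $\sqrt5\le\ell<s$. For $\lambda(\alpha)$ to equal $\ell(x,y)$, we shall make the expansion of $\alpha$ repeat longer and longer prefixes of the expansions of $x$ and $y$. The next proposition shows that this constraint costs only a null set of values. The auxiliary set $K'$ will be used for the dimension formula.

\begin{proposition}\label{prop:realize}
Assume either that $3\delta>1$ and $K'=\{0\}$, or that $K'=K(B')$ for a block set $B'$ of exponent $\delta'>1-3\delta$. Let $U\subset\R$ be open, and let
\[
T=U\cap\{g(\beta)\ell(x,y):\beta\in(0,1)\setminus\mathbb{Q},\ x\in K(B),\ y\in K(\tilde B)\}.
\]
Then almost every point of $T+K'$ belongs to $(\LL_k\cap U)+K'$.
\end{proposition}

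\begin{proof}
We treat the case $K'=K(B')$. For the other case, omit the fourth word and the fourth variable throughout.

A \emph{state} is a quadruple $\mathbf w=(u,v,w,w')$, with $u\in B^*$, $v\in\tilde B^*$, $w$ any word and $w'\in B'^*$, such that $g$ is affine on $I_w$ and $g(I_w)\cdot\ell(I_u\times I_v)\subset U$. Put
\[
F_{\mathbf w}(x_1,x_2,x_3,x_4)=g(\phi_w(x_3))\,\ell(\phi_u(x_1),\phi_v(x_2))+\phi_{w'}(x_4),
\]
and let $X(\mathbf w)$ be the image of $K(B)\times K(\tilde B)\times K(B)\times K'$ under $F_{\mathbf w}$. The \emph{successors} of $\mathbf w$ are the elements of
\[
uB^+\;\times\;v\tilde B^+\;\times\;wB^*\tilde vPu\;\times\;w'B'^+.
\]
They are states as well.

\emph{Step 1: a density estimate.} Let $t=g(\beta)\ell(x,y)+z$, where $\beta$ is irrational, $x\in K(B)$, $y\in K(\tilde B)$, $z\in K'$ and $g(\beta)\ell(x,y)\in U$. Let $c$ be a fixed word, and let $w_n$ be prefixes of the expansion of $\beta$ with $|w_n|\to\infty$. Put $\rho_n=q(w_n)^{-2}$. Let $u_n,v_n,w_n'$ be the prefixes of the expansions of $x,y,z$ that lie in the sets $W(\rho_n)$ of $B,\tilde B,B'$ respectively.

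By Lemma \ref{lem:g}, $\mathbf w_n=(u_n,v_n,w_nc,w_n')$ is a state for large $n$, and $g$ has a fixed nonzero slope on $I_{w_n}$. All four words of $\mathbf w_n$ have $q^{-2}\asymp\rho_n$. By \eqref{eq:dist}, the functions $F_{\mathbf w_n}/\rho_n$ satisfy the hypotheses of Proposition \ref{prop:image} with $\Lambda$ independent of $n$. So there is $C$, independent of $n$, such that
\[
X(\mathbf w_n)\subset[t-C\rho_n,t+C\rho_n],\qquad|X(\mathbf w_n)|\ge\rho_n/C.
\]
Thus $\bigcup_nX(\mathbf w_n)$ has positive upper density at $t$.

\emph{Step 2: almost every point can be continued.} Apply Step 1 with $c$ empty. The union of all the sets $X(\mathbf w)$ is measurable and has positive upper density at every point of $T+K'$. By Lebesgue's density theorem, it contains almost every point of $T+K'$.

Next let $\mathbf w=(u,v,w,w')$ be a state and $t\in X(\mathbf w)$. Then $t$ has a representation as in Step 1 with $x\in\phi_u(K(B))$, $y\in\phi_v(K(\tilde B))$, $\beta\in\phi_w(K(B))$ and $z\in\phi_{w'}(K')$. Take $w_n\in wB^n$ and $c=\tilde vPu$. For large $n$ the state $\mathbf w_n$ is a successor of $\mathbf w$. By the density theorem again, almost every point of $X(\mathbf w)$ lies in $X(\mathbf w')$ for some successor $\mathbf w'$ of $\mathbf w$.

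\emph{Step 3: passing to the limit.} There are countably many states. So for almost every $t\in T+K'$ there is an infinite sequence of states $\mathbf w_j=(u_j,v_j,w_j,w_j')$, each a successor of the previous one, with $t\in X(\mathbf w_j)$ for all $j$. The nested intervals $I_{u_j},I_{v_j},I_{w_j},I_{w_j'}$ shrink to points $x\in K(B)$, $y\in K(\tilde B)$, $\alpha$ and $z\in K'$. We have $t=g(\alpha)\ell(x,y)+z$ by continuity, and $g(\alpha)\ell(x,y)\in U$. The expansion of $\alpha$ is
\[
w_0\,e_0\tilde v_0\;P\;u_0e_1\tilde v_1\;P\;u_1e_2\tilde v_2\;P\cdots,\qquad e_j\in B^*.
\]
The words between the displayed copies of $P$ lie in $B^*$, and their lengths tend to infinity. Around these copies, the expansion converges to the sequence $\sigma$ of Lemma \ref{lem:peak} determined by $x$ and $y$. Hence $\Omega(\alpha)$ consists of the shifts of $\sigma$ and of some elements of $\Sigma(B)$. By \eqref{eq:perron} and Lemma \ref{lem:peak}, $\lambda(\alpha)=M(\sigma)=\ell(x,y)$. Therefore $t-z=A_k(\alpha)\in\LL_k\cap U$.
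\end{proof}

Let $\ell_0\in[\sqrt5,s)$ be any value of $\ell$ on $K(B)\times K(\tilde B)$. By Lemma \ref{lem:g}, the set $T$ contains all but countably many points of $U\cap(\ell_0/N,\ell_0)$. Note also that
\begin{equation}\label{eq:overlap}
c_F/N\le c_F/3<\sqrt5\le\ell_0.
\end{equation}

\begin{theorem}\label{thm:measure}
The symmetric difference of $\LL_k$ and $(c_*/N,\infty)$ has Lebesgue measure zero.
\end{theorem}

\begin{proof}
Since $D(c_*)=1/3$, the set $\LL_k\cap(0,c_*/N)$ is null by Proposition \ref{prop:upper}. Let $s>c_*$, and choose $\delta$ with $1/3<\delta<D(s)$. Proposition \ref{prop:realize}, with $U=\R$ and $K'=\{0\}$, shows that $\LL_k$ contains almost every point of $(\ell_0/N,\ell_0)$. By \eqref{eq:overlap} and Theorem \ref{thm:ray}, it also contains $[\ell_0,\infty)$. So it contains almost every $t>s/N$. Now let $s$ decrease to $c_*$ along a sequence.
\end{proof}

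\begin{theorem}\label{thm:dim}
For all $0\le t'<t$ we have
\[
\dim_H\bigl(\LL_k\cap(t',t)\bigr)=\min\{1,3D(Nt)\}=\min\left\{1,\tfrac32\,d(Nt)\right\}.
\]
\end{theorem}

\begin{proof}
Put $s=Nt$ and $U=(t',t)$. The second equality follows from Theorem \ref{thm:moreira}, and the upper bound from Proposition \ref{prop:upper}. The lower bound is trivial if $D(s)=0$, and it follows from Theorem \ref{thm:ray} if $s>c_F$.

In the remaining case, choose $0<\delta<\min\{D(s),1/3\}$ and $1-3\delta<\delta'<\delta_1<1$. By Lemma \ref{lem:blocks}(ii) there is a block set $B'$ of exponent $\delta'$ such that $K'=K(B')$ has $\dimB K'<\delta_1$. By \eqref{eq:overlap} we have $\ell_0/N<t<\ell_0$, so $U\cap(\ell_0/N,\ell_0)$ is a nonempty open interval. Hence $T+K'$ is not null, and by Proposition \ref{prop:realize} neither is $(\LL_k\cap U)+K'$. It follows that $1\le\dim_H(\LL_k\cap U)+\delta_1$. Letting $\delta_1$ decrease to $1-3\delta$, we get $\dim_H(\LL_k\cap U)\ge3\delta$. Finally, let $\delta$ increase to $\min\{D(s),1/3\}$.
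\end{proof}

It remains to locate the threshold.

\begin{proposition}\label{prop:numeric}
We have $3<c_*<3.051$.
\end{proposition}

\begin{proof}
The lower bound was noted after Theorem \ref{thm:moreira}. Let $B_1=\{1^i2^j:2\le i,j\le7\}$, where the powers denote repetition. The sequences of $\Sigma(B_1)$ avoid the factors $121$ and $212$. Every sequence over $\{1,2\}$ with this property has $M\le4\sqrt{210}/19<3.051$ (see \cite[Section 3]{MMV}). So it suffices to show that $\dim_HK(B_1)>1/3$.

A word $w\in B_1^n$ consists of $2n$ runs of equal letters. Since $[0;1,1,\ldots]\le2/3$ and $[0;2,2,\ldots]\le3/7$, \eqref{eq:id} shows that $q(w)$ is at most $(9/7)^{2n}$ times the product of the denominators of the runs. The denominators of the runs $1^i$ are $2,3,5,8,13,21$, and those of the runs $2^j$ are $5,12,29,70,169,408$. The sums of their $(-2/3)$th powers exceed $2$ and $0.7$ respectively, while $(9/7)^{4/3}<1.4$. Thus
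\[
(9/7)^{-4\delta_1}\sum_{i=2}^7q(1^i)^{-2\delta_1}\sum_{j=2}^7q(2^j)^{-2\delta_1}>1
\]
for $\delta_1=1/3$, and by continuity for some $\delta_1>1/3$. For this $\delta_1$ we have $\sum_{w\in B_1^n}q(w)^{-2\delta_1}\ge1$ for all $n$. Lemma \ref{lem:blocks}(i) and \eqref{eq:frostman} give $\dim_HK(B_1)>1/3$.
\end{proof}

\begin{example}
Let $k=2$, so that $g(\alpha)=\max\{\|\alpha\|,1-2\|\alpha\|\}$. Every $t\ge1.51$, and almost every $t\ge1.017$, is the $2$-abelian critical exponent of a Sturmian word. The exponents below $1$ are dense in $(\sqrt5/3,1)$ by \cite{PW}, but they form a set of Hausdorff dimension zero.
\end{example}

\begin{remark}
We have not determined the left endpoint $r_k$ of the largest half-line in $\LL_k$. Theorems \ref{thm:ray} and \ref{thm:measure} give
\[
c_*\le(2k-1)\,r_k\le\inf(\operatorname{int}L)\le c_F.
\]
Any interval found in $L$ below $c_F$ therefore improves the bound for all $k\ge2$. For instance, Berstein's conjecture that $[4.1,4.52]\subset L$, which is still open \cite{EMM}, would give $r_k\le4.1/(2k-1)$.
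\end{remark}

\end{document}
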